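\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\bet}{\mathsf b}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Homological Connectivity in Random Connection Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random connection hypergraph of Brun, Hirsch, Juh\'asz and Otto is a scale-free spatial model for collaboration networks.
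We determine when its topology disappears as the edge density grows, for all values of the two weight exponents $\g,\g'\in(0,1)$.
Let $\beta_n^*$ be the value of the density parameter beyond which the Dowker complex in a window of length $n$ stays contractible.
If $\g+\g'\ge1$, then $\beta_n^*/\log n$ converges to an explicit constant $1/\kappa$, and this is also the threshold for the vanishing of homology in each degree $m\ge2$.
If $\g+\g'<1$, then $\beta_n^*/n^{1-\g-\g'}$ converges in distribution to a non-degenerate limit.
Below the threshold, we find how the Betti numbers decay with the density: exponentially in the first regime and polynomially in the second.
The constant $\kappa$ comes from a weighted version of Mahler's inequality for polar convex bodies in the plane, which we prove.
\end{abstract}

\maketitle
\subsection*{Keywords} Poisson point process; random hypergraph; Dowker complex; homological connectivity; sharp threshold; Mahler inequality

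\section{Introduction}\label{sec:int}

Many networks record interactions between more than two individuals, and their degrees are often heavy-tailed.
The \emph{random connection hypergraph model (RCHM)} of Brun, Hirsch, Juh\'asz and Otto~\cite{BHJO} combines these two features with a latent geometry.
Authors and documents form two Poisson processes on the line and carry Pareto weights with exponents $\g$ and $\g'$.
An author and a document are joined if their distance is at most $\beta$ times the product of their weights.
The sets of authors with a common document form a simplicial complex, the Dowker complex, whose Betti numbers serve as test statistics for the model.

The results of~\cite{BHJO}, like those for the related models in~\cite{HJ,HJJ}, concern degrees and fluctuations at a fixed value of $\beta$.
They do not say how much homology the model has, or how this depends on the parameters.
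This question is raised by the numerical part of~\cite{BHJO}.
Some of the simulated networks there have no loops at all, and the fitted models have far fewer loops than the arXiv data.
The heuristic explanation offered is that vertices of large weight fill in the cycles.

The density at which homology vanishes, known as the threshold of \emph{homological connectivity}, is one of the basic questions of random topology.
Sharp thresholds were found by Linial and Meshulam~\cite{LM} for random $2$-complexes and by Kahle~\cite{Kahle14} for random clique complexes.
Among geometric models, Bobrowski~\cite{Bob} settled the \v Cech complex, refining~\cite{Kahle11,BW}.
M\"uller and Stehl\'ik~\cite{MS} proved contractibility of Vietoris--Rips complexes at logarithmic degree, and Iyer and Yogeshwaran~\cite{IY} located the disappearance of isolated faces.
For unweighted bipartite geometric graphs, Penrose~\cite{Pen} studied ordinary connectivity.
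Each of these geometric models has a single length scale.
In a scale-free model, cycles can be created and destroyed at every scale, and we are not aware of any earlier threshold result in this setting.

We solve this problem for the RCHM. Our contributions are as follows.
\begin{itemize}
\item We determine the contractibility threshold for all $\g,\g'\in(0,1)$ and find a phase transition at $\g+\g'=1$.
For $\g+\g'\ge1$ the threshold is logarithmic and sharp, with an explicit constant.
For $\g+\g'<1$ it is polynomial and remains random in the limit.
\item We determine the size of the Betti numbers below the threshold.
For $\g+\g'<1$ we obtain their order in every degree $m\ge1$, and for $\g+\g'\ge1$ their exact exponential rate in every degree $m\ge2$.
\item We show that a new vertex can change the homotopy type only if a certain pair of mutually polar convex regions is empty.
We then identify the cheapest such pairs by proving a weighted form of Mahler's inequality~\cite{Mahler}.
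\end{itemize}

Several ingredients have precursors.
Reading marks as arrival times, and the associated rescaling, come from the age-dependent random connection model~\cite{GGLM}.
Links of arriving vertices were used to bound Betti numbers of preferential attachment complexes in~\cite{SSYH}.
Covers of an auxiliary convex set were used to prove contractibility of Vietoris--Rips complexes in~\cite{WZ}.
Detecting homology through a cross-polytope with a maximal face is an argument from~\cite{Kahle09}.
Functional versions of Mahler's inequality on the line were proved in~\cite{FM}.

Section~\ref{sec:mod} recalls the model and states the results.
Sections~\ref{sec:link} and~\ref{sec:mahler} contain the topological and the convex-geometric part of the argument, both of which are deterministic.
Section~\ref{sec:bet} treats the Betti numbers, and Section~\ref{sec:thr} the thresholds.

\section{Model and main results}\label{sec:mod}

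Fix $\g,\g'\in(0,1)$ and $\la,\la'>0$, and put
\[ \theta:=1-\g-\g'. \]
Let $\PP$ and $\PP'$ be independent Poisson processes on $\R\times[0,1]$ with intensities $\la$ and $\la'$.
We call their points \emph{authors} and \emph{documents}, and the two coordinates \emph{location} and \emph{mark}.
For $\beta>0$, an author $(x,u)$ and a document $(z,w)$ are \emph{connected} if
\begin{equation}\label{eq:rule} |x-z|\,u^{\g}w^{\g'}\le\beta. \end{equation}
As in~\cite{BHJO}, both processes are restricted to the window $[0,n]\times[0,1]$.
The simplices of the Dowker complex $G_n(\beta)$ are the nonempty sets of authors that are connected to a common document.
The mean degree of an author on the whole line is $2\la'\beta/((1-\g)(1-\g'))$.

We write $\bet_m$ for the $m$th Betti number over an arbitrary fixed field, and $\simeq$ for homotopy equivalence.
The empty complex is not contractible.
An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$.
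Constants $C$ may depend on $\g,\g',\la,\la'$, on the degree $m$ and on an error parameter $\eps$, but not on $n$ or $\beta$.

Increasing $\beta$ can create cycles as well as destroy them.
Following the convention of~\cite{Bob}, we therefore study the last value at which the topology is nontrivial,
\[ \beta_n^*:=\sup\{\beta>0\colon G_n(\beta)\text{ is not contractible}\}. \]
To describe the threshold constant, let
\[ h_\g(t):=\frac{2\g}{1-\g}\cdot\frac{1-t^{1/\g}}{1-t},\qquad t':=\frac{1-t}{1+t},\qquad t\in[0,1], \]
where $h_\g(1):=2/(1-\g)$ by continuity. Note that $t\mapsto t'$ is an involution of $[0,1]$. We put
\begin{equation}\label{eq:kappa}
\begin{aligned}
\Phi(W,V,t)&:=\la\,VW^{1-1/\g}\,h_\g(t)+\la'\,WV^{1-1/\g'}\,h_{\g'}(t'),\\
\kappa&:=\min\bigl\{\Phi(W,V,t)\colon t\in[0,1],\ \min(W,V)=1\bigr\}.
\end{aligned}
\end{equation}
The minimum exists and is positive, since $\Phi$ is continuous and positive, and tends to infinity with $\max(W,V)$ when $\min(W,V)=1$.

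\begin{theorem}[Sharp threshold]\label{thm:sharp}
Let $\g+\g'\ge1$. Then, in probability,
\[ \frac{\beta_n^*}{\log n}\xrightarrow[n\uparrow\infty]{}\frac1\kappa. \]
\end{theorem}

For instance, $h_{1/2}(t)=2(1+t)$ and $(1+t)(1+t')=2$, so that
\[ \kappa=4\sqrt{2\la\la'}\qquad\text{if }\g=\g'=1/2. \]
If also $\la=\la'$, the complex becomes contractible at mean degree $(\sqrt2+o(1))\log n$.

For lighter tails, the threshold is of a different order and is no longer sharp.

\begin{theorem}[Coarse threshold]\label{thm:coarse}
Let $\g+\g'<1$. Then, in distribution,
\[ n^{-\theta}\beta_n^*\xrightarrow[n\uparrow\infty]{}c^*, \]
where $0<c^*<\infty$ almost surely and $\Prob(c^*>c)>0$ for every $c>0$.
Moreover, for every $c>0$, the homotopy type of $G_n(cn^\theta)$ converges in total variation to that of a random finite complex.
\end{theorem}

The next result measures the amount of homology below these thresholds.

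\begin{theorem}[Decay of Betti numbers]\label{thm:bet}
Let $\beta=\beta(n)\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Let $\g+\g'<1$, $\beta=o(n^\theta)$ and $m\ge1$. Then there is $C>0$ such that, for large $n$,
\[ \E[\bet_m(G_n(\beta))]\le C\,n\beta^{-1/\theta},\qquad\text{and whp}\qquad \bet_m(G_n(\beta))\ge C^{-1}n\beta^{-1/\theta}. \]
\item Let $\g+\g'\ge1$, $\beta\to\infty$, $\limsup\beta/\log n<1/\kappa$ and $m\ge2$. Then, in probability,
\[ \frac1\beta\log\frac{\bet_m(G_n(\beta))}{n}\xrightarrow[n\uparrow\infty]{}-\kappa. \]
\end{enumerate}
\end{theorem}

Thus, for $\g+\g'\ge1$, all degrees $m\ge2$ share the threshold $\kappa^{-1}\log n$.
For $m\in\{0,1\}$, our proof gives only the upper bound in (b), and we do not determine the exact rate.

The four sets of exponents fitted to arXiv data in~\cite{BHJO} all satisfy $\g+\g'<1$, with $1/\theta$ between about $4$ and $20$.
In this regime, part (a) shows that the number of loops per vertex is of order $\beta^{-1/\theta}$.
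Raising the edge density therefore eventually worsens the shortage of loops observed there.

The phase transition can be read off from the identity $\Phi(s^\g W,s^{\g'}V,t)=s^{-\theta}\Phi(W,V,t)$.
The quantity $\beta\Phi(W,V,t)$ will be the expected number of vertices that have to be absent for a cycle to form between authors of weight about $W$ and documents of weight about $V$.
If $\theta<0$, cycles are cheapest at the smallest weights. If $\theta>0$, they are cheapest at the largest weights in the window.

We now state the two deterministic results behind the theorems.
They use normalized coordinates, in which authors $p=(x,W)$ and documents $q=(z,V)$ are points of $\HH:=\R\times(0,\infty)$.
The second coordinate is the \emph{weight}, and the connection rule is
\begin{equation}\label{eq:norm} p\sim q\quad\Longleftrightarrow\quad|x-z|\le WV. \end{equation}
For finite sets $P$ of authors and $Q$ of documents, $D(P,Q)$ is the complex of nonempty subsets of $P$ that have a common neighbor in $Q$.
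Let $\mu_\g$ be the measure on $\HH$ with $\mu_\g(I\times[W,\infty))=|I|\,W^{-1/\g}$ for intervals $I$.
For a set $A$ of possible authors and a set $A'$ of possible documents, put
\[ \cost(A,A'):=\la\mu_\g(A)+\la'\mu_{\g'}(A'). \]

A \emph{profile} is a convex function $\vp\colon\R\to[1,\infty)$ with $\vp(0)=1$ for which there are $\varsigma\in[0,1]$ and $\zeta\in\R$ such that
\begin{equation}\label{eq:prof} \vp\text{ is $\varsigma$-Lipschitz}\qquad\text{and}\qquad\vp(x)\ge|\varsigma x-\zeta|\ \text{ for all }x. \end{equation}
The set $\FF$ of profiles is convex, since convex combinations of triples $(\vp,\varsigma,\zeta)$ preserve~\eqref{eq:prof}.
As $|\zeta|\le1$, it is also compact under locally uniform convergence, by the Arzel\`a--Ascoli theorem.
A profile defines the regions
\[ A(\vp):=\{(x,W)\colon W\ge\vp(x)\},\qquad A'(\vp):=\{(z,V)\colon|x-z|\le V\vp(x)\text{ for all }x\in\R\}. \]
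So $A'(\vp)$ consists of the documents connected to every author in $A(\vp)$. All its points have weight at least $1$.

We say that the author $o:=(0,1)$ is \emph{safe} for $(P,Q)$ if
\[ P\cap A(\vp)\ne\varnothing\quad\text{or}\quad Q\cap A'(\vp)\ne\varnothing\qquad\text{for every }\vp\in\FF. \]

\begin{proposition}[Safe vertices preserve the homotopy type]\label{pr:link}
Let $P,Q\subseteq\R\times(1,\infty)$ be finite. If $o$ is safe for $(P,Q)$, then $D(P\cup\{o\},Q)\simeq D(P,Q)$.
\end{proposition}

\begin{proposition}[Weighted Mahler inequality]\label{pr:mahler}
Every $\vp\in\FF$ satisfies
\[ \cost(A(\vp),A'(\vp))\ge\min_{V\ge1,\ t\in[0,1]}\Phi(1,V,t)\ge\kappa. \]
\end{proposition}

To explain the name, send $(x,W)$ to $(x,1)/W$ and $(z,V)$ to $(1,-z)/V$.
For non-constant $\vp$, the regions $A(\vp)$ and $A'(\vp)$ become halves of a symmetric convex body and of its polar.
For $\g=\g'=1/2$, their measures are the areas of these two bodies.
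Mahler~\cite{Mahler} proved that the product of the areas is at least $8$, with equality for parallelograms.
Our proof shows that parallelograms remain optimal for all $\g,\g'$.

\section{Proof of Proposition~\ref{pr:link}}\label{sec:link}

We use two classical facts.
Dowker's theorem~\cite{Dowker} states that $D(P,Q)\simeq D(Q,P)$, where the latter is the complex of nonempty subsets of $Q$ with a common neighbor in $P$.
The nerve theorem \cite[Theorem~10.6]{Bjorner} states that if a finite complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

Let $Q_o$ be the set of neighbors of $o$ in $Q$.
If $Q_o=\varnothing$, then $D(P\cup\{o\},Q)=D(P,Q)$.
Otherwise, $D(P\cup\{o\},Q)$ arises from $D(P,Q)$ by attaching a cone with apex $o$ over the link $D(P,Q_o)$.
This gives the following bound, in which $0^0:=1$.

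\begin{lemma}[Effect of one vertex]\label{lem:one}
For every $m\ge0$, we have $\bet_m(D(P\cup\{o\},Q))\le\bet_m(D(P,Q))+(\#Q_o)^m$.
\end{lemma}
\begin{proof}
The case $m=0$ is clear.
For $m\ge1$, the Mayer--Vietoris sequence bounds the increase by $\bet_{m-1}$ of the link.
By Dowker's theorem, this equals $\bet_{m-1}(D(Q_o,P))$, which is at most the number of $m$-element subsets of $Q_o$.
\end{proof}

The idea for Proposition~\ref{pr:link} is to realize the link inside a polytope of profiles, as the set of those $\vp$ for which both $A(\vp)$ and $A'(\vp)$ are occupied.

\begin{proof}[Proof of Proposition~\ref{pr:link}]
We may assume $Q_o\ne\varnothing$, and it suffices to show that $D(Q_o,P)$ is contractible.
For $\tau\subseteq Q_o$, let
\[ \vp_\tau(x):=\max\bigl(\{1\}\cup\{|x-z|/V\colon(z,V)\in\tau\}\bigr). \]
Then $\vp_\tau(0)=1$, because $\tau\subseteq Q_o$.
Condition~\eqref{eq:prof} holds with $(\varsigma,\zeta)=(1/V,z/V)$ for a document $(z,V)\in\tau$ of least weight, and with $\varsigma=\zeta=0$ for $\vp_\varnothing\equiv1$.
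Hence the polytope $T:=\operatorname{conv}\{\vp_\tau\colon\tau\subseteq Q_o\}$ lies in $\FF$.
For $p=(x,W)\in P$ and $q\in Q_o$, put
\[ T_p:=\{\vp\in T\colon\vp(x)\le W\},\qquad T_q:=\{\vp\in T\colon\vp\ge\vp_{\{q\}}\}. \]
These are the sets of $\vp\in T$ with $p\in A(\vp)$ and $q\in A'(\vp)$, respectively.
All functions in $T$ are piecewise affine with breakpoints in a common finite set, so $T_p$ and $T_q$ are cut out by finitely many linear inequalities.
We can therefore triangulate $T$ so that all these sets are subcomplexes.

Let $T_P:=\bigcup_{p\in P}T_p$ and $T_Q:=\bigcup_{q\in Q_o}T_q$.
Every point of $A'(\vp)$ is a neighbor of $o$, so safety gives
\begin{equation}\label{eq:cover} T=T_P\cup T_Q. \end{equation}
In particular $P\ne\varnothing$, since $\vp_\varnothing\notin T_Q$.

First, we show that $Y:=T_P\cap T_Q\simeq D(Q_o,P)$.
The sets $T_P\cap T_q$, $q\in Q_o$, cover $Y$.
Their intersection over a nonempty set $\tau\subseteq Q_o$ is $\{\vp\in T_P\colon\vp\ge\vp_\tau\}$.
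Each $T_p$ is convex and closed under passing to smaller elements of $T$.
So this intersection is nonempty exactly if $\vp_\tau\in T_P$, and then it is star-shaped about $\vp_\tau$.
Moreover, $\vp_\tau\in T_p$ means that $p$ is a common neighbor of $\tau$.
The nerve of the cover is thus $D(Q_o,P)$, and the nerve theorem applies.

Second, we show that $Y$ is contractible.
Every $T_q$ contains $\vp_{Q_o}$, so $T_Q$ is star-shaped and hence contractible.
For $\vp\in T_Q$, consider the path $\vp_s:=(1-s)\vp+s\vp_\varnothing$ in $T$.
It first meets $T_P$ at the time
\[ s(\vp)=\min_{(x,W)\in P}\frac{(\vp(x)-W)_+}{\vp(x)-1}\in[0,1), \]
where a fraction with numerator $0$ is read as $0$.
This time is continuous in $\vp$, because all weights exceed $1$.
By~\eqref{eq:cover}, $\vp_s\in T_Q$ for $s<s(\vp)$.
Since $T_Q$ is closed and contains $\vp$, also $\vp_{s(\vp)}\in T_Q$.
Hence $(\vp,r)\mapsto\vp_{r\,s(\vp)}$, $r\in[0,1]$, is a deformation retraction of $T_Q$ onto $Y$.
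\end{proof}

\section{Proof of Proposition~\ref{pr:mahler}}\label{sec:mahler}

The idea is to write the horizontal sections of $A(\vp)$ as an average of the sections of extremal regions, and to show that the sections of $A'(\vp)$ are at least as long as the corresponding average.
For $W\ge1$, let
\[ \ell_t(W):=\min\Bigl(1,\frac{t}{1-t}(W-1)\Bigr)\quad(0<t<1),\qquad\ell_0:\equiv0,\qquad\ell_1:\equiv1. \]
The extremal region with parameter $t$ has a section of length $2(W-1+\ell_t(W))$ at each weight $W\ge1$. Its measure is
\begin{equation}\label{eq:h} \int_1^\infty2\bigl(W-1+\ell_t(W)\bigr)\,\frac{W^{-1-1/\g}}{\g}\dd W=h_\g(t). \end{equation}
Indeed, for $0<t<1$, integration by parts turns the left-hand side into
\[ 2\int_1^\infty W^{-1/\g}\dd W+\frac{2t}{1-t}\int_1^{1/t}W^{-1/\g}\dd W=\frac{2\g}{1-\g}\Bigl(1+\frac{t-t^{1/\g}}{1-t}\Bigr), \]
and the cases $t\in\{0,1\}$ follow by taking limits.

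\begin{lemma}[Decomposition of a profile]\label{lem:dec}
Let $\vp\in\FF$ satisfy~\eqref{eq:prof} with $\varsigma=1$. Then there is a probability measure $\pi$ on $[0,1]$ such that
\[ \mu_\g(A(\vp))=\int h_\g(t)\,\pi(\mathrm dt)\qquad\text{and}\qquad\mu_{\g'}(A'(\vp))\ge\int h_{\g'}(t')\,\pi(\mathrm dt). \]
\end{lemma}
\begin{proof}
Write the section of $A(\vp)$ at weight $W\ge1$ as $[-f_-(W),f_+(W)]$, and put $g_\pm(W):=f_\pm(W)-(W-1)$.
The functions $g_\pm$ are continuous and concave, because $A(\vp)$ is closed and convex.
They are nonnegative and nondecreasing, because $\vp(0)=1$ and $\vp$ is $1$-Lipschitz.
The bound $\vp(x)\ge|x-\zeta|$ gives $g_\pm\le1\pm\zeta$, so that
\[ g_+(\infty)+g_-(\infty)\le2. \]
Let $\nu_\pm$ be the measure on $(1,\infty)$ whose tail function is the right derivative of $g_\pm$. Then
\[ g_\pm(W)=g_\pm(1)+\int\min(W-1,a-1)\,\nu_\pm(\mathrm da)=g_\pm(1)\,\ell_1(W)+\int(a-1)\,\ell_{1/a}(W)\,\nu_\pm(\mathrm da). \]
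Thus $g_\pm=\int\ell_t\,\pi_\pm(\mathrm dt)$ for a measure $\pi_\pm$ on $(0,1]$ of total mass $g_\pm(\infty)$.
We obtain the probability measure $\pi$ from $(\pi_++\pi_-)/2$ by putting the missing mass at $t=0$.
The section of $A(\vp)$ at weight $W$ then has length $\int2(W-1+\ell_t(W))\,\pi(\mathrm dt)$, and the first claim follows from~\eqref{eq:h}.

Next, fix $V>1$.
We have $(z,V)\in A'(\vp)$ exactly if $f_+(W)-VW\le z\le VW-f_-(W)$ for all $W\ge1$.
Since $VW-f_\pm(W)=V+(V-1)(W-1)-g_\pm(W)$, the section of $A'(\vp)$ at weight $V$ has length at least
\begin{equation}\label{eq:sec} 2V-\sum_\pm\,\sup_{W\ge1}\bigl(g_\pm(W)-(V-1)(W-1)\bigr). \end{equation}
As $\pi_\pm$ has mass at most $2$, each supremum is at most
\[ \int\sup_{W\ge1}\Bigl(\ell_t(W)-\frac{(V-1)(W-1)}2\Bigr)\pi_\pm(\mathrm dt)=\int\Bigl(1-\frac{1-t}{2t}(V-1)\Bigr)_+\pi_\pm(\mathrm dt). \]
Now $(1-t)/(2t)=t'/(1-t')$, so the last integrand equals $1-\ell_{t'}(V)$.
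It is nonnegative and $\pi_++\pi_-\le2\pi$.
Hence~\eqref{eq:sec} is at least $\int2(V-1+\ell_{t'}(V))\,\pi(\mathrm dt)$, and~\eqref{eq:h} gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mahler}]
If $\varsigma=0$, then $\vp\equiv1$ and $\mu_\g(A(\vp))=\infty$.
Otherwise, put $V:=1/\varsigma\ge1$ and $\psi(x):=\vp(Vx)$.
Then $\psi$ satisfies~\eqref{eq:prof} with $\varsigma=1$.
The region $A(\vp)$ arises from $A(\psi)$ by multiplying locations by $V$, and $A'(\vp)$ arises from $A'(\psi)$ by multiplying both locations and weights by $V$.
By Lemma~\ref{lem:dec},
\[ \cost(A(\vp),A'(\vp))=\la V\mu_\g(A(\psi))+\la'V^{1-1/\g'}\mu_{\g'}(A'(\psi))\ge\int\Phi(1,V,t)\,\pi(\mathrm dt), \]
as asserted.
\end{proof}

\section{Proof of Theorem~\ref{thm:bet}}\label{sec:bet}

Both bounds use the following change of coordinates. For a location $x$ and a mark $u$, let
\[ L_u:=\beta u^{-\g-\g'},\qquad\rho_u:=uL_u=\beta u^\theta. \]
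The \emph{normalization at $(x,u)$} maps an author $(y,v)$ and a document $(z,w)$ to
\[ \Bigl(\frac{y-x}{L_u},\bigl(\tfrac uv\bigr)^{\g}\Bigr)\qquad\text{and}\qquad\Bigl(\frac{z-x}{L_u},\bigl(\tfrac uw\bigr)^{\g'}\Bigr), \]
respectively.
It turns~\eqref{eq:rule} into~\eqref{eq:norm}, sends $(x,u)$ to $o$, and sends marks below $u$ to weights above $1$.
The two intensity measures become $\rho_u\la\mu_\g$ and $\rho_u\la'\mu_{\g'}$, and $[0,n]$ becomes an interval of length $n/L_u$.

\subsection{Proof of Theorem~\ref{thm:bet}---upper bound}\label{ssec:up}

The idea is to insert the vertices in order of increasing mark and to count those that are unsafe on arrival.
Let $c_0:=\min(\la2^{-1/\g},\la'2^{-1/\g'})$.

\begin{lemma}[Probability of being unsafe]\label{lem:unsafe}
Let $\rho>0$, let $I\ni0$ be a bounded interval, and let $P,Q$ be independent Poisson processes on $I\times(1,\infty)$ with intensity measures $\rho\la\mu_\g$ and $\rho\la'\mu_{\g'}$.
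\begin{enumerate}[label=(\alph*)]
\item If $|I|\ge1$, then $\Prob(o\text{ is unsafe})\le e^{-c_0\rho}$.
\item For every $\eps>0$ there are $K,C>0$, independent of $\rho$ and $I$, such that $\Prob(o\text{ is unsafe})\le Ce^{-(\kappa-\eps)\rho}$ whenever $I\supseteq[-K,K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every profile satisfies $\vp(x)\le1+|x|$, so $A(\vp)\supseteq[-1,1]\times[2,\infty)$.
Since $|I\cap[-1,1]|\ge1$, this proves (a).

For (b), fix $\vp\in\FF$. For $K,k>1$, let
\[ \begin{aligned}
S_\vp&:=\{(x,W)\colon|x|\le K,\ W\ge k\vp(x)\},\\
S'_\vp&:=\{(z,V)\colon|z|\le K,\ V\le K,\ (z,V/k^2)\in A'(\vp)\}.
\end{aligned} \]
As $K\uparrow\infty$ and $k\downarrow1$, these sets exhaust $A(\vp)$ and $A'(\vp)$ up to null sets.
By Proposition~\ref{pr:mahler}, we can fix $K$ and $k$ with $\cost(S_\vp,S'_\vp)\ge\kappa-\eps$.
Choose $R$ with $(k-1)(R-K)\ge2K$, and let $\mathcal U_\vp$ be the open set of profiles $\psi$ with $\vp/k<\psi<k\vp$ on $[-R,R]$.

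We claim that $S_\vp\subseteq A(\psi)$ and $S'_\vp\subseteq A'(\psi)$ for all $\psi\in\mathcal U_\vp$.
The first inclusion is immediate.
Let $(z,V)\in S'_\vp$. For $|x|\le R$, we have $V\psi(x)\ge V\vp(x)/k\ge k|x-z|$.
The convex function $x\mapsto V\psi(x)-(x-z)$ is at most $2K$ at $x=0$ and at least $(k-1)(R-K)\ge2K$ at $x=R$.
It is therefore nonnegative on $[R,\infty)$.
The half-line $(-\infty,-R]$ is symmetric, and the claim follows.

By compactness, finitely many sets $\mathcal U_{\vp_1},\dots,\mathcal U_{\vp_C}$ cover $\FF$. Let $K$ be the largest of their parameters.
If $o$ is unsafe, then $P\cap S_{\vp_j}=Q\cap S'_{\vp_j}=\varnothing$ for some $j$.
If $I\supseteq[-K,K]$, each of these events has probability at most $e^{-(\kappa-\eps)\rho}$.
\end{proof}

Call an author $(x,u)$ in the window \emph{safe} if, after normalization at $(x,u)$, the point $o$ is safe for the vertices in the window with smaller mark.
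For documents, we use the same definition with the roles of the two types exchanged.
The constants $\kappa$ and $c_0$ are invariant under this exchange.
By Dowker's theorem, Proposition~\ref{pr:link} and Lemmas~\ref{lem:one} and~\ref{lem:unsafe} therefore apply to arriving vertices of both types.

\begin{proof}[Proof of the upper bound]
Let $1\le\beta\le n$ and $u_0:=(\beta/n)^{1/(\g+\g')}$, so that $n/L_u\ge1$ exactly for $u\ge u_0$.
Any author and document in the window with marks at most $u_0$ are connected.
The complex formed by these vertices is thus a simplex or empty.
Let
\[ U_m:=\sum_{v}\deg^-(v)^m, \]
where the sum runs over the unsafe vertices with mark above $u_0$, and $\deg^-(v)$ counts the neighbors of $v$ with smaller mark.
By Proposition~\ref{pr:link} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:U} \bet_m(G_n(\beta))\le1+U_m. \end{equation}

For a vertex inserted at $(x,u)$, the variable $\deg^-$ is Poisson with mean at most $C\rho_u$.
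It is increasing in the point configuration, whereas being unsafe is a decreasing event.
The Mecke formula and the Harris--FKG inequality \cite[Theorems~4.1 and~20.4]{LP} give
\begin{equation}\label{eq:mecke} \E[U_m]\le C\int_{u_0}^1\int_0^n(1+\rho_u)^m\,r(x,u)\dd x\dd u, \end{equation}
where $r(x,u)$ is the larger of the probabilities that an author or a document at $(x,u)$ is unsafe.

If $\theta>0$, we use Lemma~\ref{lem:unsafe}(a) and substitute $u=\beta^{-1/\theta}s$. This yields
\[ \E[U_m]\le Cn\beta^{-1/\theta}\int_0^\infty(1+s^\theta)^me^{-c_0s^\theta}\dd s. \]
The integral is finite and $n\beta^{-1/\theta}\to\infty$, so~\eqref{eq:U} gives the upper bound in part (a).

If $\theta\le0$, then $\rho_u\ge\beta$ for all $u\le1$. Fix $\eps\in(0,\kappa/3)$.
We use Lemma~\ref{lem:unsafe}(b) for the locations at distance at least $KL_u$ from both ends of the window.
The remaining locations have measure at most $2K\rho_u/u$, and there we use Lemma~\ref{lem:unsafe}(a).
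Absorbing the polynomial factors into the exponentials, and using $\log(1/u_0)\le\log n$, we obtain
\begin{equation}\label{eq:EU} \E[U_m]\le Cne^{-(\kappa-2\eps)\beta}+Ce^{-c_0\beta/2}\log n. \end{equation}
Under the assumptions of part (b), $ne^{-\kappa\beta}$ grows at least like a positive power of $n$.
Hence~\eqref{eq:U} and Markov's inequality show that $\bet_m(G_n(\beta))\le ne^{-(\kappa-3\eps)\beta}$ whp.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bet}---lower bound}\label{ssec:low}

The idea is to find local configurations that carry both a cycle and a cocycle detecting it, and to count them by the second moment method.

A \emph{template} consists of the following data.
\begin{itemize}
\item Finitely many compact boxes of positive area in $\R\times(1,\infty)$, each reserved for an author or for a document. Boxes of the same type are disjoint.
\item Borel sets $Z,Z'\subseteq\HH$ that contain the author boxes and the document boxes, respectively, and that lie in $\{(x,W)\colon W\ge c(1+|x|)\}$ for some $c>0$.
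\end{itemize}
The \emph{cost} of the template is $\cost(Z,Z')$, which is finite.
The template \emph{occurs} in $(P,Q)$ if each box contains exactly one vertex of its type, $Z$ contains no further author, and $Z'$ contains no further document.
It \emph{forces degree $m$} if $\bet_m(D(P,Q))\ge N$ whenever $P,Q\subseteq\HH$ are finite and $N$ horizontal translates of the template occur, with the boxes of different translates being disjoint.

\begin{lemma}[Optimal templates]\label{lem:crown}
For every $m\ge2$ and $\eps>0$, there is a template of cost at most $\kappa+\eps$ that forces degree $m$.
\end{lemma}
\begin{proof}
We construct an extremal parallelogram, round it off, and then compute homology.

\smallskip\noindent\emph{Step 1: the parallelogram.}
By continuity, there are $W_0,V_0>1$ and $t\in(0,1)$ with $\Phi(W_0,V_0,t)<\kappa+\eps/2$.
Put $a:=1/t$ and $b:=1/t'$, so that $(a-1)(b-1)=2$. Consider the authors and documents
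\[ \hat p_1=(0,1),\qquad\hat p_2=(a+1,a),\qquad\hat q_1=(1,1),\qquad\hat q_2=(-b,b). \]
The set $\Pi\subseteq\HH$ of common neighbors of $\hat q_1,\hat q_2$ and the set $\Pi'\subseteq\HH$ of common neighbors of $\hat p_1,\hat p_2$ contain no weights below $1$.
Their sections at weights $W\ge1$ and $V\ge1$ are
\[ \bigl[1-W,\ \min(1+W,\,b(W-1))\bigr]\qquad\text{and}\qquad\bigl[\max(-V,\,a+1-aV),\ V\bigr], \]
of lengths $2(W-1+\ell_t(W))$ and $2(V-1+\ell_{t'}(V))$.
Now multiply all locations by $W_0V_0$, author weights by $W_0$ and document weights by $V_0$, and keep the notation.
This preserves~\eqref{eq:norm}, and by~\eqref{eq:h} we then have
\[ \cost(\Pi,\Pi')=\Phi(W_0,V_0,t). \]
All weights in $\Pi$ are at least $W_0$, and all weights in $\Pi'$ are at least $V_0$.

\smallskip\noindent\emph{Step 2: rounding.}
Identify an author $(x,W)$ with the vectors $\pm(x,1)/W$, and a document $(z,V)$ with the covectors $\pm(1,-z)/V$.
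Then $p\sim q$ means $|\langle p,q\rangle|\le1$.
Outside one line, every vector represents an author, and likewise for covectors and documents.
Dilation by a factor $1+\delta$ divides weights by $1+\delta$, and hence multiplies $\mu_\g$ by $(1+\delta)^{1/\g}$.
Fix $\delta>0$ with $1+\delta<\min(W_0,V_0)$ so small that $Z:=(1+\delta)\Pi$ and $Z':=(1+\delta)\Pi'$ satisfy $\cost(Z,Z')\le\kappa+\eps$.
All weights in $Z$ and $Z'$ exceed $1$.
Both are bounded sets of vectors, so they satisfy the growth condition for templates.

With the positive signs, $\langle\hat p_1,\hat q_1\rangle=-1$ and the other three pairings equal $1$.
We use $\hat p_1,\hat p_2$ as a basis for the vectors, and the dual basis for the covectors.
In these coordinates $\hat q_1=(-1,1)$ and $\hat q_2=(1,1)$.
Hence $\Pi$ is the unit ball of the $1$-norm and $\Pi'$ is the unit ball of the maximum norm.

Let $k:=m+2\ge4$, let $r>1$, and let $r^*$ be the conjugate exponent.
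Choose pairwise non-parallel unit vectors $p_1,\dots,p_k$ of the $r$-norm with
\[ p_1=(1,0),\qquad p_2=(0,1),\qquad p_{k-1}=2^{-1/r}(-1,1),\qquad p_k=2^{-1/r}(1,1). \]
Let $\eta_i$ be the covector of unit $r^*$-norm with $\langle p_i,\eta_i\rangle=1$.
In particular, $\eta_{k-1}=2^{-1/r^*}\hat q_1$ and $\eta_k=2^{-1/r^*}\hat q_2$.
By strict convexity, $|\langle p_i,\eta_j\rangle|<1$ for $i\ne j$.
We first fix $r$ with $2^{1/r^*}<1+\delta$, and then put $q_i:=(1+\delta')\eta_i$ for a sufficiently small $\delta'>0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $p_i\sim q_j$ if and only if $i\ne j$;
\item all $p_i$ lie in $Z$, and all $q_i$ lie in $Z'$;
\item every common neighbor of $q_{k-1},q_k$ lies in $Z$, and every common neighbor of $p_1,p_2$ lies in $Z'$.
\end{enumerate}
All inequalities involved are strict, so (i)--(iii) persist when the $2k$ points vary in small neighborhoods.
Choosing one box inside each neighborhood completes the template.

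\smallskip\noindent\emph{Step 3: homology.}
Let $P,Q$ be finite and nonempty.
Let $X$ be the clique complex of the graph on $P\sqcup Q$ in which any two vertices of the same type are adjacent, and $p,q$ are adjacent if $p\sim q$.
It is well known that $X$ is a suspension of $D(P,Q)$ up to homotopy, see~\cite{NR}. We recall the argument for homology.
The complex $X$ is the union of the full simplex on $P$ and of the union $X'$ of the closed stars of the documents.
These two parts intersect in $D(P,Q)$.
Any nonempty family of these stars intersects in a cone, so $X'$ is contractible by the nerve theorem.
Hence $\tilde H_{m+1}(X)\cong\tilde H_m(D(P,Q))$ by Mayer--Vietoris.

Suppose that the template occurs, and write $p_i,q_i$ for the vertices in the boxes.
By (i), they span the boundary of a cross-polytope in $X$, which is a sphere of dimension $k-1=m+1$.
Its face $F:=\{p_1,\dots,p_{k-2},q_{k-1},q_k\}$ is maximal in $X$.
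Indeed, by (iii), a vertex extending $F$ is an author in $Z$ or a document in $Z'$.
It is therefore one of the $p_i$ or $q_i$, and these are excluded by (i).
The cochain that is $1$ on $F$ and $0$ elsewhere is thus a cocycle.
It takes the value $\pm1$ on this sphere, and $0$ on the spheres of translates with disjoint boxes.
So $N$ such translates give $N$ linearly independent classes.
\end{proof}

\begin{lemma}[A template for loops]\label{lem:loop}
There is a template that forces degree $1$.
\end{lemma}
\begin{proof}
Take squares of side length $1/5$, centered at $(0,20)$ for an author $p$, at $(300,20)$ for a document $q$, and at $(j,2)$ for an author $p_j$ and a document $q_j$, where $0\le j\le300$.
Let $Z$ consist of the author boxes and $\{(x,W)\colon W>3,\ |x-300|\le21W\}$.
Let $Z'$ consist of the document boxes and $\{(z,V)\colon V>3,\ |z|\le21V\}$.

Suppose that the template occurs. Then $p\sim q$.
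Every other neighbor of $q$ has weight at most $3$, and hence lies within distance $61$ of the location $300$.
Every other neighbor of $p$ has weight at most $3$ and lies within distance $61$ of $0$.
Consequently,
\begin{equation}\label{eq:no4} \text{no neighbor $p'\ne p$ of $q$ is connected to a neighbor $q'\ne q$ of $p$.} \end{equation}

Define a $1$-cochain $f$ on $D(P,Q)$ by $f(p,p')=-f(p',p)=1$ for all neighbors $p'\ne p$ of $q$, and by $f=0$ on all other edges.
Only triangles $\{p,p',p''\}$ need to be checked to see that $f$ is a cocycle.
If $q$ is a common neighbor of such a triangle, then $f(p,p')=f(p,p'')=1$.
If some other document is, then $f(p,p')=f(p,p'')=0$ by~\eqref{eq:no4}.
So $f$ is a cocycle.

The closed path $p,p_0,p_1,\dots,p_{300},p$ lies in $D(P,Q)$, its edges being witnessed by $q_0,q_0,q_1,\dots,q_{299},q$.
The cocycle $f$ takes the value $-1$ on it, and $0$ on the paths of translates with disjoint boxes.
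\end{proof}

\begin{lemma}[Number of occurrences]\label{lem:count}
For every template there are $c,k>0$ with the following property.
Let $P,Q$ be independent Poisson processes on $\HH$ with intensity measures $\rho\la\mu_\g$ and $\rho\la'\mu_{\g'}$, and let $I$ be a bounded interval.
Suppose that $\rho\ge1$ and $I$ vary in such a way that
\[ \Lambda:=|I|\,\rho^{-k}e^{-\rho\,\cost(Z,Z')}\to\infty. \]
Then, with probability tending to $1$, at least $c\Lambda$ translates occur whose boxes are disjoint and lie above $I$.
\end{lemma}
\begin{proof}
Put $k:=\max(\g/(1-\g),\g'/(1-\g'))$ and $\Delta:=\Delta_0\rho^k$, where $\Delta_0\ge1$ exceeds the total horizontal extent of the boxes.
For large $\Lambda$, we can place $M\ge|I|/(2\Delta)$ translates with spacing $\Delta$ so that their boxes lie above $I$.
Let $E_i$ be the event that the $i$th translate occurs, and let $N$ be the number of these events that hold.
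If the template has $j_0$ boxes, then $\Prob(E_i)=c_1\rho^{j_0}e^{-\rho\,\cost(Z,Z')}$ for a constant $c_1>0$.
Thus $\E[N]\ge2c\Lambda$ for a suitable $c>0$.

By the growth condition, the intersection of $Z$ with its translate by $y\ge1$ has $\mu_\g$-measure at most
\[ C\int_\R\bigl(1+\max(|x|,|x-y|)\bigr)^{-1/\g}\dd x\le Cy^{-1/k}, \]
and the same holds for $Z'$.
On $E_i\cap E_j$ with $i\ne j$, each of the $2j_0$ boxes contains one vertex, and the rest of the union of the two templates is empty. Therefore
\[ \Prob(E_i\cap E_j)\le\Prob(E_i)\Prob(E_j)\exp\bigl(C\rho(\Delta|i-j|)^{-1/k}\bigr)\le\Prob(E_i)\Prob(E_j)\exp\bigl(C|i-j|^{-1/k}\bigr). \]
Since $M\to\infty$, this gives $\operatorname{Var}(N)\le\E[N]+o(\E[N]^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound]
Extend $\PP$ and $\PP'$ to Poisson processes on $\R\times(0,\infty)$ and normalize at $(0,u)$ for some $u\le1$.
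Vertices in the boxes of a template have weights above $1$, and hence marks below $1$.
Deleting vertices outside the boxes does not destroy an occurrence.
So every occurrence with boxes above $I:=[0,n/L_u]$ is also an occurrence in the configuration that defines $G_n(\beta)$.

For part (a), take $u=\beta^{-1/\theta}$, so that $\rho_u=1$ and $|I|=n\beta^{-1/\theta}\to\infty$.
The claim follows from Lemma~\ref{lem:count}, applied to the template of Lemma~\ref{lem:loop} if $m=1$ and to that of Lemma~\ref{lem:crown} if $m\ge2$.

For part (b), take $u=1$, so that $\rho_u=\beta$ and $|I|=n/\beta$.
For the template of Lemma~\ref{lem:crown}, we have $\Lambda\ge n\beta^{-1-k}e^{-(\kappa+\eps)\beta}$, which tends to infinity if $\eps$ is small.
Hence $\bet_m(G_n(\beta))\ge ne^{-(\kappa+2\eps)\beta}$ whp.
\end{proof}

\section{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:coarse}}\label{sec:thr}

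Although contractibility is not monotone in $\beta$, safety is. This lets us control all large values of $\beta$ at once.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\tilde\beta\ge\beta$. If a vertex is safe at parameter $\beta$, then its insertion does not change the homotopy type of the complex at parameter $\tilde\beta$.
\end{lemma}
\begin{proof}
By symmetry, let the vertex be an author.
In the normalization for $\beta$, passing to $\tilde\beta$ amounts to multiplying all document weights by $\tilde\beta/\beta\ge1$.
Each set $A'(\vp)$ is closed under increasing the weight.
So $o$ remains safe, and Proposition~\ref{pr:link} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}---sharp threshold}

\begin{proof}
Fix $\delta\in(0,1)$.
For $\beta=(1-\delta)\kappa^{-1}\log n$, Theorem~\ref{thm:bet}(b) gives $\bet_2(G_n(\beta))>0$ whp, so that $\beta_n^*\ge\beta$ whp.

Now let $\beta=(1+\delta)\kappa^{-1}\log n$.
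By~\eqref{eq:EU} with $m=0$ and $\eps$ small, whp every vertex with mark above $u_0$ is safe.
Since $\g+\g'\ge1$, we have $nu_0\ge\beta\to\infty$.
So whp the window contains both authors and documents with marks at most $u_0$.
On these events, for every $\tilde\beta\ge\beta$, the vertices with marks at most $u_0$ generate a nonempty simplex.
By Lemma~\ref{lem:mono}, inserting the remaining vertices does not change its homotopy type.
Hence $\beta_n^*\le\beta$ whp.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coarse}---coarse threshold}

The idea is to embed all window sizes in a single growing complex, and to show that its homotopy type changes only finitely often.

\begin{proof}
Take independent Poisson processes on $[0,1]\times(0,\infty)$ with intensities $\la$ and $\la'$.
Let $\Gamma_T(c)$ be the Dowker complex of the vertices with marks at most $T$, under the rule~\eqref{eq:rule} with $c$ in place of $\beta$.
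The map $(x,u)\mapsto(x/n,nu)$ preserves Lebesgue measure and shows that
\begin{equation}\label{eq:couple} \bigl(G_n(cn^\theta)\bigr)_{c>0}\quad\text{has the same law as}\quad\bigl(\Gamma_n(c)\bigr)_{c>0}. \end{equation}

Fix $c>0$.
After normalization at a vertex with mark $u$, we have $\rho_u=cu^\theta$, and the window has length $u^{\g+\g'}/c$.
By Lemma~\ref{lem:unsafe}(a), a vertex with mark $u\ge c^{1/(\g+\g')}$ is unsafe with probability at most $\exp(-c_0cu^\theta)$.
This is integrable in $u$, because $\theta>0$.
By the Mecke formula, almost surely only finitely many vertices are unsafe at parameter $c$.
Lemma~\ref{lem:mono} then gives an almost surely finite time $T_c$ with
\[ \Gamma_T(\tilde c)\simeq\Gamma_{T_c}(\tilde c)\qquad\text{for all }T\ge T_c\text{ and }\tilde c\ge c. \]
We apply this for $c=1/j$, $j\ge1$.
Almost surely, for every $c>0$, the homotopy type of $\Gamma_T(c)$ is constant for large $T$. Denote it by $\Gamma_\infty(c)$.
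Together with~\eqref{eq:couple}, this proves the convergence in total variation.

For $T\le\infty$, let $c_T^*$ be the supremum of all $c$ for which $\Gamma_T(c)$ is not contractible, with $\sup\varnothing:=0$, and put $c^*:=c^*_\infty$.
For $T\ge T_{1/j}$, we have $\max(c_T^*,1/j)=\max(c^*,1/j)$.
Hence $c_T^*\to c^*$ almost surely, and~\eqref{eq:couple} gives the convergence of $n^{-\theta}\beta_n^*$ in distribution.

It remains to check the properties of $c^*$.
Choose $T\ge T_1$ so large that both types of vertices are present.
Then $\Gamma_T(c)$ is a nonempty simplex for all large $c$, so $c^*<\infty$.

Next, fix a template from Lemma~\ref{lem:crown} with $m=2$.
Suppose that a translate occurs in the normalization at $(0,u)$ for the parameter $c$, with its boxes above the window.
Then $\bet_2(\Gamma_T(c))>0$ for all $T\ge u$, and so $c^*\ge c$.
Taking $u=c^{-1/\theta}$, we have $\rho_u=1$ and a window of length $c^{-1/\theta}$.
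Lemma~\ref{lem:count} therefore gives $\Prob(c^*\ge c)\to1$ as $c\downarrow0$, that is, $c^*>0$ almost surely.
Finally, for any given $c$, we can choose $u$ so large that the boxes fit above the window.
The template then occurs with positive probability, so $\Prob(c^*\ge c)>0$ for every $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner} A.~Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{Bob} O.~Bobrowski. Homological connectivity in random \v Cech complexes. \emph{Probab. Theory Related Fields}, 183:715--788, 2022.

\bibitem{BW} O.~Bobrowski and S.~Weinberger. On the vanishing of homology in random \v Cech complexes. \emph{Random Structures Algorithms}, 51:14--51, 2017.

\bibitem{BHJO} M.~Brun, C.~Hirsch, P.~Juh\'asz, and M.~Otto. Random connection hypergraphs. arXiv:2407.16334.

\bibitem{Dowker} C.~H. Dowker. Homology groups of relations. \emph{Ann. of Math.}, 56:84--95, 1952.

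\bibitem{FM} M.~Fradelizi and M.~Meyer. Some functional inverse Santal\'o inequalities. \emph{Adv. Math.}, 218:1430--1452, 2008.

\bibitem{GGLM} P.~Gracar, A.~Grauer, L.~L\"uchtrath, and P.~M\"orters. The age-dependent random connection model. \emph{Queueing Syst.}, 93:309--331, 2019.

\bibitem{HJJ} C.~Hirsch, B.~Jahnel, and P.~Juh\'asz. Functional limit theorems for edge counts in dynamic random connection hypergraphs. arXiv:2507.16270.

\bibitem{HJ} C.~Hirsch and P.~Juh\'asz. On the topology of higher-order age-dependent random connection models. arXiv:2309.11407.

\bibitem{IY} S.~K. Iyer and D.~Yogeshwaran. Thresholds for vanishing of `isolated' faces in random \v Cech and Vietoris--Rips complexes. arXiv:1802.08224.

\bibitem{Kahle09} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.}, 309:1658--1671, 2009.

\bibitem{Kahle11} M.~Kahle. Random geometric complexes. \emph{Discrete Comput. Geom.}, 45:553--573, 2011.

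\bibitem{Kahle14} M.~Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.}, 179:1085--1107, 2014.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica}, 26:475--487, 2006.

\bibitem{Mahler} K.~Mahler. Ein Minimalproblem f\"ur konvexe Polygone. \emph{Mathematica (Zutphen) B}, 7:118--127, 1939.

\bibitem{MS} T.~M\"uller and M.~Stehl\'ik. On the contractibility of random Vietoris--Rips complexes. arXiv:2103.05120.

\bibitem{NR} U.~Nagel and V.~Reiner. Betti numbers of monomial ideals and shifted skew shapes. \emph{Electron. J. Combin.}, 16(2):R3, 2009.

\bibitem{Pen} M.~D. Penrose. Continuum AB percolation and AB random geometric graphs. \emph{J. Appl. Probab.}, 51A:333--344, 2014.

\bibitem{SSYH} C.~Siu, G.~Samorodnitsky, C.~L. Yu, and R.~He. The asymptotics of the expected Betti numbers of preferential attachment clique complexes. arXiv:2305.11259.

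\bibitem{WZ} Q.~Wang and L.~Zhou. Vietoris--Rips contractibility for dense subsets of finite-dimensional normed spaces. arXiv:2406.08664.

\end{thebibliography}

\end{document}
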